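\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=4cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\dif}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof for stochastic power-law equations]{Global probabilistically strong solutions to stochastic power-law equations: a short proof of existence and non-uniqueness}
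\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of L\"u and Zhu. For $d\geq3$ and $r\in(1,\frac{3d+2}{d+2})$, the power-law system on $\T^d$ with additive noise has infinitely many global probabilistically strong and analytically weak solutions from every divergence free initial condition in $L^2\cap W^{1,s}$, where $\max\{1,r-1\}\leq s<\frac{2d}{d+2}$. Our solutions are moreover continuous in $L^2$. The perturbation is one explicit formula, describing thin ellipsoids of fluid whose velocity equals their speed of propagation and whose volume records the Reynolds stress. No temporal corrector, frequency hierarchy, stopping time or gluing is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a power-law fluid on the torus $\T^d$, $d\geq3$, subject to an additive random force:
\begin{equation}\label{eq:pl}
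\begin{aligned}
\dif u+\dv(u\otimes u)\,\dif t-\dv\cA(Du)\,\dif t+\nabla\pi\,\dif t&=\dif B,\\
\dv u&=0,\\
u(0)&=u_0.
\end{aligned}
\end{equation}
Here $\pi$ is the pressure, $Du=\frac12(\nabla u+\nabla^Tu)$, and
\[
\cA(Q)=(\nu_0+\nu_1|Q|)^{r-2}Q,\qquad \cA(0)=0,
\]
with $r>1$ and $\nu_0,\nu_1\geq0$ (not both zero if $r<2$). The noise $B$ is a $GG^*$-Wiener process on a given probability space $(\Omega,\cF,\bP)$. The operator $G$ is Hilbert--Schmidt with values in the mean zero, divergence free fields in $L^2$, and
\begin{equation}\label{eq:noise}
\mathrm{Tr}((-\Delta)^{2\sigma}GG^*)<\infty\quad\text{for some }\sigma>0.
\end{equation}
The fluid is shear thinning for $r<2$ and shear thickening for $r>2$, while $r=2$ gives the Navier--Stokes equations.

The deterministic theory goes back to Ladyzhenskaya and Lions. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} obtained weak solutions for all $r>\frac{2d}{d+2}$, and Burczak, Modena and Sz\'ekelyhidi \cite{BMS} proved non-uniqueness for $r<\frac{3d+2}{d+2}$ by convex integration. With noise, compactness yields probabilistically weak solutions when $r$ is large enough; see Terasawa and Yoshida \cite{TY} and Breit \cite{Bre}.

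Solutions adapted to the given noise were constructed for all $r\in(1,\frac{3d+2}{d+2})$ by L\"u and Zhu \cite{LZ}. They extend the intermittent jets of \cite{BCV} to dimension $d$, run a quantitative iteration up to a stopping time, and restart it as in \cite{HZZ}. The goal of this paper is a much shorter proof of their theorem.

\subsection{Main result}

Let $(\cF_t)_{t\geq0}$ be the augmented filtration generated by $u_0$ and $B$. A \emph{probabilistically strong and analytically weak solution} is an $(\cF_t)$-adapted, divergence free process $u$ such that, $\bP$-a.s.,
\begin{equation}\label{eq:weak}
\langle u(t)-u_0-B(t),\varphi\rangle=\int_0^t\langle u\otimes u-\cA(Du),\nabla\varphi\rangle\,\dif\tau
\end{equation}
for all $t\geq0$ and all smooth divergence free $\varphi$.

\begin{theorem}\label{thm:main}
Let $d\geq3$, $r\in(1,\frac{3d+2}{d+2})$, $r^*=\max\{1,r-1\}$ and $s\in[r^*,\frac{2d}{d+2})$. Let $u_0\in L^2\cap W^{1,s}$ $\bP$-a.s.\ be divergence free and independent of $B$. Then \eqref{eq:pl} has infinitely many probabilistically strong and analytically weak solutions with
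\[
u\in C([0,\infty);L^2)\cap C([0,\infty);W^{1,s})\qquad\bP\text{-a.s.}
\]
For each $t>0$, these solutions produce infinitely many different laws of $u(t)$.
\end{theorem}

This contains \cite[Theorem 1.1]{LZ}, in which $C([0,\infty);L^2)$ is replaced by $L^p_{\rm loc}([0,\infty);L^2)$ for all $p<\infty$. Taking $s=r^*$ on a product probability space, we also recover \cite[Corollary 1.2]{LZ}.

\begin{corollary}
For $r\in(1,\frac{3d+2}{d+2})$, uniqueness in law fails for \eqref{eq:pl} for every initial law on the divergence free fields in $L^2\cap W^{1,r^*}$.
\end{corollary}

\begin{remark}
All we use about $\cA$ is that it maps symmetric matrices continuously to symmetric matrices, and that
\begin{equation}\label{eq:growth}
|\cA(Q)|\leq C(1+|Q|^s).
\end{equation}
The power law satisfies \eqref{eq:growth} because $s\geq r^*$. The uniqueness theorem of \cite{LZ} for $d=3$ and $r\geq\frac{11}5$ is a separate result, which we do not revisit.
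\end{remark}

The proof starts from an elementary observation. For a unit vector $\xi$, a speed $\mu$ and any set $A$, the field
\[
w=\mu\xi\,\mathbf 1_A(x-\mu t\xi)\quad\text{solves}\quad\partial_tw+\dv(w\otimes w)=0,
\]
since $w\otimes w=\mu\,w\otimes\xi$. If the components of $A$ are long and thin in the direction $\xi$, then $w$ is $L^2$-close to its Leray projection. We call such a component a \emph{bullet}. To produce a stress $c(t,x)\,\xi\otimes\xi$, we keep the amplitude $\mu$ fixed and let the bullets occupy a fraction $c(t,x)\mu^{-2}$ of the volume near $x$. After smoothing, this is formula \eqref{eq:f}.

This choice removes most of the usual machinery. The time derivative of the perturbation already cancels its self-interaction, so there is no temporal corrector. No square root of $c$ is taken, so there are no amplitude estimates, and the energy is computed from a Riemann sum. Since we add one direction at a time, supports need not be disjoint. Finally, we only need the errors to tend to zero along each path, at no particular rate. They then tend to zero in probability, so a deterministic choice of the single parameter works on all of $[0,\infty)$ and preserves adaptedness.

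Apart from elementary measure theory and Fourier analysis, we use only the Sobolev inequality, the $L^p$-boundedness of the Leray projection, the integrability of the gradient of the Green function, and Kolmogorov's continuity criterion.

\subsection{Further relevant literature}

The iteration on a Reynolds stress is due to De Lellis and Sz\'ekelyhidi \cite{DLS}, and adding rank-one terms one after another goes back to Nash \cite{Nash}. Buckmaster and Vicol \cite{BV} introduced intermittency to overcome viscosity. Fast translation and elongation along the direction of motion come from the jets of \cite{BCV}; concentration in all $d$ variables is also the basis of \cite{MS,BMS}. These constructions modulate the amplitude of a fixed profile and require a temporal corrector.

The closest precedent for our building block is the work of Bru\`e, Colombo and Kumar \cite{BCK}, where the stress determines the size and speed of a travelling vortex dipole. Nguyen and Wang \cite{NW} adapted this to the deterministic three dimensional Navier--Stokes equations using Hill's vortex. They reach an exponent $s$ slightly above $\frac65$, with non-uniqueness for a dense set of data. Both papers cancel the stress after averaging in time. We borrow the idea of encoding the stress in the size of an exact travelling solution. We have not found the pressureless profile \eqref{eq:f} in the literature.

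Sattig and Sz\'ekelyhidi \cite{SS} pointed out that a soft argument can replace the explicit iteration in deterministic intermittent schemes. For the Navier--Stokes equations they import the perturbation step from \cite{BMS}; that is the step which Section \ref{sec:bullets} replaces.

On the stochastic side, we follow \cite{HZZ,LZ} in using one-sided mollification and an auxiliary Stokes equation. Stopping times were avoided by means of moment estimates in \cite{CDZ,HZZe}, and by Berkemeier \cite{Ber}, who constructed ergodic Leray--Hopf solutions of \eqref{eq:pl} for $r<\frac{2d}{d+2}$. For the three dimensional Navier--Stokes equations, solutions with continuous energy from arbitrary $L^2$ data are due to Cheskidov, Zeng and Zhang \cite{CZZ}. Lemma \ref{lem:start} is a linear version of their idea of reducing the initial stress by a time-dependent frequency truncation.

\medskip
\noindent{\bf Organization of the paper.}
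Section \ref{sec:not} fixes notation. Section \ref{sec:bullets} is deterministic and constructs the perturbation. Theorem \ref{thm:main} is proved in Section \ref{sec:construction}. Two routine lemmas are proved in Appendix \ref{sec:app}.

\section{Notations}\label{sec:not}

The torus $\T^d=(\R/2\pi\mathbb Z)^d$ carries the normalized Lebesgue measure, and $\langle\cdot,\cdot\rangle$ is the corresponding pairing. Matrices carry the Frobenius norm. We write $C_TX=C([0,T];X)$, and $H^\alpha$ for the mean zero, divergence free fields in $W^{\alpha,2}$. A \emph{test field} is a smooth divergence free vector field on $\T^d$. We set
\[
p_*=\tfrac{2d}{d+2}\in(1,2),
\]
and fix $s\in[r^*,p_*)$ from now on.

The operator $\Delta^{-1}$ is defined to vanish on constants. Put
\[
\mathbb Pv=v-\int v\,\dif x-\nabla\Delta^{-1}\dv v,\qquad \cR v=2D\Delta^{-1}v.
\]
The Leray projection $\mathbb P$ is bounded on $L^p$ and $W^{1,p}$ for $1<p<\infty$. By duality, the Sobolev embedding $W^{1,2}\subset L^{2d/(d-2)}$ gives
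\begin{equation}\label{eq:sob}
\|v-\mathbb Pv\|_{L^2}\leq\|v\|_{L^1}+C\|\dv v\|_{L^{p_*}}.
\end{equation}
The matrix $\cR v$ is symmetric. Since $\dv(2D\varphi)=\Delta\varphi$ for a test field $\varphi$,
\begin{equation}\label{eq:anti}
\langle\cR v,\nabla\varphi\rangle=-\langle v,\mathbb P\varphi\rangle .
\end{equation}
The Green function $\Gamma$ of $\T^d$ satisfies $|\nabla\Gamma(x)|\leq C|x|^{1-d}$, so $\cR$ is a convolution with an $L^1$ kernel.

For a process $Y$ with continuous paths in a separable Banach space $X$, define
\[
[Y]_X=\sum_{T=1}^\infty2^{-T}\,\bE\big(1\wedge\|Y\|_{C_TX}\big).
\]
This quantity satisfies the triangle inequality. Dominated and monotone convergence give, respectively:
\begin{itemize}
\item[(P1)] if $\|Y_n\|_{C_TX}\to0$ a.s.\ for every $T$, then $[Y_n]_X\to0$;
\item[(P2)] if $\sum_n[Y_n]_X<\infty$, then $\sum_n\|Y_n\|_{C_TX}<\infty$ a.s.\ for every $T$.
\end{itemize}

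\section{Intermittent bullets}\label{sec:bullets}

Nothing in this section is random. We prove the following statement.

\begin{proposition}\label{prop:bullet}
Let $\xi\in\R^d$ be a unit vector, and let $c\geq0$ be smooth on $[0,\infty)\times\T^d$ with $c(0,\cdot)=0$. For every $n\geq n_0(d)$ there are a divergence free $w_n\in C([0,\infty);L^2\cap W^{1,s})$ and a symmetric $E_n\in C([0,\infty);L^1)$, both vanishing at $t=0$, such that
\begin{equation}\label{eq:w}
\langle w_n(t),\varphi\rangle=\int_0^t\langle w_n\otimes w_n-c\,\xi\otimes\xi-E_n,\nabla\varphi\rangle\,\dif\tau
\end{equation}
for all $t\geq0$ and all test fields $\varphi$. For every $T$, as $n\to\infty$,
\begin{equation}\label{eq:limits}
\|w_n\|_{C_TW^{1,s}}\to0,\qquad\|E_n\|_{C_TL^1}\to0,\qquad\|w_n\|_{C_TL^2}^2\to\|c\|_{C_TL^1}.
\end{equation}
For fixed $n$ and $t$, the pair $(w_n(t),E_n(t))$ is a continuous function of $(c(t),\partial_tc(t))\in C^1\times C^0$.
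\end{proposition}

Take the frequency $m=n^3$ and the speed $\mu=2^n$. Let $L$ be the linear map with
\[
L\xi=n^{-5}\xi,\qquad L\eta=n^{5/(d-1)}\eta\quad\text{for }\eta\perp\xi.
\]
Then $\det L=1$ and $|Le|\leq n^3$ for all unit vectors $e$. Put $g_0(y)=\kappa\mu^2|Ly|^d$, where $(2\pi)^d\kappa$ is the Lebesgue volume of the unit ball. The ellipsoid $\{g_0\leq a\}$ then has normalized volume $a\mu^{-2}$.

For $n\geq n_0(d)$ the ellipsoid $\{g_0\leq n+1\}$ lies in $(-\pi,\pi)^d$. Compose $g_0$ with a smooth nondecreasing function which is the identity on $[0,n]$ and constant on $[n+1,\infty)$, and extend periodically from this cube. This gives a nonnegative $g\in C^1(\T^d)$ such that
\begin{equation}\label{eq:g}
|\{g\leq a\}|=a\mu^{-2}\quad(0\leq a<n),\qquad
|e\cdot\nabla g|\leq d(\kappa\mu^2)^{1/d}g^{1-1/d}|Le|\quad\text{on }\{g<n\}.
\end{equation}

Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$, and let $\psi_n(a)=\psi(na)$. We define
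\begin{equation}\label{eq:f}
f=\mu\,\psi_n(c-\gamma),\qquad\text{where}\quad\gamma(t,x)=g\big(m(x-\mu t\xi)\big).
\end{equation}
Thus $f\in C^1$ is a smoothed version of $\mu\mathbf 1_{\{\gamma<c\}}$. Since $(\partial_t+\mu\xi\cdot\nabla)\gamma=0$, we have
\begin{equation}\label{eq:h}
h:=\partial_tf+\xi\cdot\nabla(\mu f-c)=\mu^2\psi_n'(c-\gamma)\,(\mu^{-1}\partial_tc+\xi\cdot\nabla c)-\xi\cdot\nabla c.
\end{equation}

These definitions make sense for all $t\geq0$, however large $c$ is. For the estimates, fix $T$, put $M=1+\|c\|_{C^2([0,T]\times\T^d)}$, and assume $t\leq T$ and $n>M$. The constants in $\lesssim$ may depend on $M$, but not on $n$ or $t$. Let $\chi=\mathbf 1_{\{\gamma\leq M\}}$, so that $\int\chi\,\dif x=M\mu^{-2}$ by \eqref{eq:g}.

\begin{lemma}\label{lem:avg}
Let $F\in C^1_b(\R)$ vanish on $(-\infty,0]$, and let $\phi\in C^1(\T^d)$. Then
\[
\Big|\mu^2\int\phi\,F(c-\gamma)\,\dif x-\int\phi(x)\int_0^{c(t,x)}F(a)\,\dif a\,\dif x\Big|\lesssim\frac{\|F\|_{C^1}\|\phi\|_{C^1}}m.
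\]
\end{lemma}

\begin{proof}
Divide $\T^d$ into $m^d$ cubes $Q$ of side $2\pi/m$. On each $Q$, replace $\phi$ and $c$ by their values $\phi_Q$ and $c_Q$ at the centre. The function $\phi F(c-\gamma)$ changes pointwise by $\lesssim m^{-1}\|F\|_{C^1}\|\phi\|_{C^1}\chi$. Since $\mu^2\int\chi\,\dif x=M$, the first integral changes by an admissible amount. So does the second, whose integrand has Lipschitz constant $\lesssim\|F\|_{C^0}\|\phi\|_{C^1}$.

After this replacement the two integrals are equal. Indeed, $Q$ is a period cell of $\gamma(t,\cdot)$, so \eqref{eq:g} gives
\[
\mu^2\int_QF(c_Q-\gamma)\,\dif x=|Q|\int_0^{c_Q}F(c_Q-a)\,\dif a=|Q|\int_0^{c_Q}F(a)\,\dif a.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:est}
For $1\leq p<p_*$ and $\phi\in C^1(\T^d)$, uniformly in $t\leq T$,
\begin{gather}
\|f\|_{W^{1,p}}\to0,\qquad\|\xi\cdot\nabla f\|_{L^{p_*}}\to0,\label{eq:e1}\\
\|f\|_{L^2}^2-\|c\|_{L^1}\to0,\qquad\|\mu f-f^2\|_{L^1}\to0,\label{eq:e2}\\
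\|h\|_{L^1}\lesssim1,\qquad|\langle h,\phi\rangle|\lesssim n^{-1}\|\phi\|_{C^1}.\label{eq:e3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:g} and \eqref{eq:f}, for every unit vector $e$,
\[
0\leq f\leq\mu\chi,\qquad|e\cdot\nabla f|\lesssim n\mu\big(1+n^3\mu^{2/d}|Le|\big)\chi.
\]
Also $\|\chi\|_{L^p}\lesssim\mu^{-2/p}$ for all $p\geq1$, and $2/p_*=1+2/d$. Therefore
\[
\|f\|_{W^{1,p}}\lesssim n^7\mu^{2/p_*-2/p},\qquad\|\xi\cdot\nabla f\|_{L^{p_*}}\lesssim n\mu^{-2/d}+n^{-1}.
\]
As $\mu=2^n$, this proves \eqref{eq:e1}.

The functions $\psi_n^2$, $\psi_n-\psi_n^2$ and $\psi_n'$ are nonnegative and have $C^1$-norm $\lesssim n^2$. For each of them the error in Lemma \ref{lem:avg} is $\lesssim n^{-1}\|\phi\|_{C^1}$. Apply the lemma to the first two with $\phi=1$. Since $\psi_n=1$ on $[1/n,\infty)$, we get \eqref{eq:e2}.

For the third, put $\theta=\mu^2\psi_n'(c-\gamma)\geq0$. The lemma says that
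\[
|\langle\theta-\psi_n(c),\phi\rangle|\lesssim n^{-1}\|\phi\|_{C^1},
\]
and $\phi=1$ gives $\|\theta\|_{L^1}\lesssim1$. By \eqref{eq:h}, $\|h\|_{L^1}\lesssim1$ and
\[
h=\mu^{-1}\theta\,\partial_tc+(\theta-\psi_n(c))\,\xi\cdot\nabla c+\xi\cdot\nabla\int_0^c(\psi_n(a)-1)\,\dif a.
\]
Pair this with $\phi$. The first term is $\lesssim\mu^{-1}\|\phi\|_{C^0}$. For the second, use the preceding bound with $\phi\,\xi\cdot\nabla c$ in place of $\phi$. For the third, integrate by parts and note that the inner integral is at most $1/n$ in absolute value. This proves \eqref{eq:e3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bullet}]
Define
\[
w_n=\mathbb P(f\xi),\qquad E_n=w_n\otimes w_n-\mu f\,\xi\otimes\xi+\cR(h\xi).
\]
Continuity in time and continuous dependence on $(c(t),\partial_tc(t))$ follow from \eqref{eq:f} and \eqref{eq:h}. At $t=0$ we have $c\equiv0\leq\gamma$. Hence $f=h=0$ there, and so $w_n(0)=0$ and $E_n(0)=0$. For a test field $\varphi$, \eqref{eq:h} and \eqref{eq:anti} give
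\[
\frac{\dif}{\dif t}\langle w_n,\varphi\rangle=\langle\xi\,\partial_tf,\mathbb P\varphi\rangle
=\big\langle(\mu f-c)\,\xi\otimes\xi-\cR(h\xi),\nabla\varphi\big\rangle,
\]
which is \eqref{eq:w}.

All limits below are uniform in $t\leq T$. Taking $p\in(s,p_*)$ in \eqref{eq:e1}, we find $\|w_n\|_{W^{1,s}}\lesssim\|f\|_{W^{1,p}}\to0$. Since $\dv(f\xi)=\xi\cdot\nabla f$, \eqref{eq:sob} and \eqref{eq:e1} give $\|w_n-f\xi\|_{L^2}\to0$. With \eqref{eq:e2}, this yields the last limit in \eqref{eq:limits}. It also shows that
\[
w_n\otimes w_n-\mu f\,\xi\otimes\xi=(w_n\otimes w_n-f\xi\otimes f\xi)+(f^2-\mu f)\,\xi\otimes\xi\to0\quad\text{in }L^1.
\]
Finally, $\cR(h\xi)=K*h$ for a fixed $K\in L^1$. For every smooth $\tilde K$, \eqref{eq:e3} gives
\[
\|K*h\|_{L^1}\lesssim\|K-\tilde K\|_{L^1}+n^{-1}\|\tilde K\|_{C^1}.
\]
Let $n\to\infty$ and then $\tilde K\to K$ in $L^1$. We conclude that $E_n\to0$ in $C_TL^1$.
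\end{proof}

\section{Construction of global probabilistically strong solutions}\label{sec:construction}

We iterate in the following class.

\begin{definition}
A \emph{subsolution} is a pair $(v,R)$ of adapted processes with the following properties $\bP$-a.s. The field $v\in C([0,\infty);L^2\cap W^{1,s})$ is divergence free, $R\in C([0,\infty);L^1)$ is symmetric, $v(0)=u_0$, $R(0)=0$, and
\begin{equation}\label{eq:sub}
\langle v(t)-u_0-B(t),\varphi\rangle=\int_0^t\langle v\otimes v-\cA(Dv)-R,\nabla\varphi\rangle\,\dif\tau
\end{equation}
for all $t\geq0$ and all test fields $\varphi$.
\end{definition}

\begin{proposition}\label{prop:iter}
For every subsolution $(v,R)$ and every $\varepsilon>0$ there is a subsolution $(v',R')$ with
\[
[R']_{L^1}\leq\varepsilon,\qquad[v'-v]_{W^{1,s}}\leq\varepsilon,\qquad[v'-v]_{L^2}\leq2d^2[R]_{L^1}^{1/2}+\varepsilon.
\]
\end{proposition}

We prove this in Section \ref{sec:proof}. First we provide a starting point and deduce the theorem.

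\begin{lemma}\label{lem:start}
A subsolution exists.
\end{lemma}

\begin{proof}
Let $Z$ be the solution of the Stokes equation from Lemma \ref{lem:Z}. Put
\[
S=u_0\otimes u_0-\cA(Du_0)\in L^1,\qquad S_t=e^{t^{1/d}\Delta}S,\qquad y(t)=-\int_0^t\mathbb P\dv S_\tau\,\dif\tau.
\]
The map $t\mapsto S_t$ is continuous in $L^1$, and $S_0=S$. By Plancherel's identity,
\[
\|e^{\delta\Delta}S\|_{W^{2,2}}\leq C(1+\delta^{-1-d/4})\|S\|_{L^1}.
\]
For $\delta=\tau^{1/d}$ this bound is locally integrable in $\tau$, because $\frac1d+\frac14<1$. Hence $y\in C([0,\infty);H^1)$, and $y$ is $\cF_0$-measurable. Define
\[
v=u_0+Z+y,\qquad R=v\otimes v-\cA(Dv)-S_t+2DZ.
\]
Since $H^1\subset L^2\cap W^{1,s}$, Lemma \ref{lem:cont}(a) shows that these processes have the required continuity. Clearly $v(0)=u_0$ and $R(0)=0$. Both sides of \eqref{eq:sub} equal $\int_0^t\langle S_\tau-2DZ,\nabla\varphi\rangle\,\dif\tau$.
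\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Let $(v_0,R_0)$ be any subsolution and let $\varepsilon>0$. Construct $(v_{q+1},R_{q+1})$ from $(v_q,R_q)$ by Proposition \ref{prop:iter}, with $4^{-q-1}\varepsilon$ in place of $\varepsilon$. Then
\[
\sum_q\Big([R_q]_{L^1}+[v_{q+1}-v_q]_{L^2}\Big)<\infty,\qquad\sum_q[v_{q+1}-v_q]_{W^{1,s}}\leq\varepsilon.
\]
By (P2), almost surely and for every $T$, we have $R_q\to0$ in $C_TL^1$, and $v_q$ converges in $C_T(L^2\cap W^{1,s})$ to an adapted process $u$. Consequently $v_q\otimes v_q\to u\otimes u$ in $C_TL^1$, and $\cA(Dv_q)\to\cA(Du)$ in $C_TL^1$ by Lemma \ref{lem:cont}(a). Passing to the limit in \eqref{eq:sub} gives \eqref{eq:weak}. Thus $u$ is a solution in the stated class, and
\begin{equation}\label{eq:dense}
[u-v_0]_{W^{1,s}}\leq\varepsilon.
\end{equation}

\emph{Non-uniqueness.} Fix a subsolution $(v,R)$ and a mean zero test field $e$ with $\|e\|_{L^2}=1$. For $\lambda\in\R$ let
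\[
v^\lambda=v+\lambda t^2e,\qquad
R^\lambda=R+v^\lambda\otimes v^\lambda-v\otimes v-\cA(Dv^\lambda)+\cA(Dv)+2\lambda t\,\cR e.
\]
By \eqref{eq:anti}, $(v^\lambda,R^\lambda)$ is a subsolution. Fix $t>0$, and let $\mathcal L$ be the set of laws of $\langle u(t),e\rangle$, where $u$ ranges over the solutions constructed above. Apply \eqref{eq:dense} with $v_0=v^\lambda$ and let $\varepsilon\to0$. This shows that the weak closure of $\mathcal L$ contains the law of $\langle v(t),e\rangle+\lambda t^2$ for every $\lambda$. These laws are pairwise distinct, since no probability measure on $\R$ is invariant under a nonzero translation. A finite set of laws is closed, so $\mathcal L$ is infinite.
\end{proof}

\subsection{Proof of Proposition \ref{prop:iter}}\label{sec:proof}

We write the stress, up to a pressure, as minus a sum of $d^2$ nonnegative rank-one terms, and cancel these one by one. Put $J=d^2$ and $\eta=\varepsilon/(J+1)$.

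\subsubsection{Decomposition and mollification}
Let $\xi_1,\dots,\xi_J$ be the unit vectors $e_i$ and $\xi_{ik}^\pm=(e_i\pm e_k)/\sqrt2$, $i<k$. Then $\sum_j\xi_j\otimes\xi_j=d\,\Id$, and
\[
R=\sum_iR_{ii}\,e_i\otimes e_i+\sum_{i<k}R_{ik}\,(\xi^+_{ik}\otimes\xi^+_{ik}-\xi^-_{ik}\otimes\xi^-_{ik})=:\sum_j\ell_j(R)\,\xi_j\otimes\xi_j,
\]
where $|\ell_j(R)|\leq|R|$. The functions $b_j=|R|-\ell_j(R)$ therefore satisfy
\[
0\leq b_j\leq2|R|,\qquad R+\sum_jb_j\,\xi_j\otimes\xi_j=d|R|\,\Id.
\]
Extend $b_j$ by zero to $t<0$. The extension is continuous in $L^1$ because $R(0)=0$. Let $c_j$ be the convolution of $b_j$ with a nonnegative space-time mollifier of width $\delta$ supported in $\{0<t<\delta\}$. Then $c_j$ is smooth, nonnegative and zero at $t=0$. Both $c_j$ and $\partial_tc_j$ are adapted, and
\begin{equation}\label{eq:cj}
\|c_j\|_{C_TL^1}\leq2\|R\|_{C_TL^1}\quad\text{for every }T.
\end{equation}
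As $\delta\to0$, $c_j\to b_j$ in $C_TL^1$ a.s.\ for every $T$. By (P1) we can fix a deterministic $\delta$ with
\begin{equation}\label{eq:moll}
\Big[R+\sum_jc_j\,\xi_j\otimes\xi_j-d|R|\,\Id\Big]_{L^1}\leq\eta.
\end{equation}

\subsubsection{Construction of the velocity and the Reynolds stress}
Set $(v^0,R^0)=(v,R)$, and suppose that a subsolution $(v^{j-1},R^{j-1})$ has been constructed. Apply Proposition \ref{prop:bullet} along each path, with $c=c_j$, $\xi=\xi_j$ and a deterministic $n$ to be chosen. By its last assertion, $w_n$ and $E_n$ are adapted. Define
\[
v^j=v^{j-1}+w_n,\qquad R^j=R^{j-1}+c_j\,\xi_j\otimes\xi_j+\tilde E_n,
\]
where
\[
\tilde E_n=E_n+v^{j-1}\otimes w_n+w_n\otimes v^{j-1}-\cA(Dv^{j-1}+Dw_n)+\cA(Dv^{j-1}).
\]
Then $v^j(0)=u_0$ and $R^j(0)=0$. Adding \eqref{eq:w} to \eqref{eq:sub} shows that $(v^j,R^j)$ is a subsolution.

\subsubsection{Choice of the parameter and conclusion}
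By \eqref{eq:limits} and Lemma \ref{lem:cont}, $\tilde E_n\to0$ in $C_TL^1$ and $w_n\to0$ in $C_TW^{1,s}$, a.s.\ for every $T$. Moreover, \eqref{eq:limits}, dominated convergence, \eqref{eq:cj} and Jensen's inequality give
\[
\lim_{n\to\infty}[w_n]_{L^2}=\sum_{T=1}^\infty2^{-T}\,\bE\big(1\wedge\|c_j\|_{C_TL^1}^{1/2}\big)\leq\sqrt2\,[R]_{L^1}^{1/2}.
\]
Using (P1), we can therefore fix $n$ so large that
\[
[\tilde E_n]_{L^1}\leq\eta,\qquad[w_n]_{W^{1,s}}\leq\eta,\qquad[w_n]_{L^2}\leq2[R]_{L^1}^{1/2}+\eta.
\]
After $J$ steps, set $v'=v^J$ and $R'=R^J-d|R|\,\Id$. This is a subsolution, because $\langle|R|\,\Id,\nabla\varphi\rangle=0$ for test fields. Summing the last three bounds over $j$ and using \eqref{eq:moll} gives the estimates of Proposition \ref{prop:iter}.\qed

\appendix
\section{Some technical tools}\label{sec:app}

\begin{lemma}\label{lem:cont}
\emph{(a)} The map $v\mapsto\cA(Dv)$ is continuous from $W^{1,s}$ to $L^1$, and from $C_TW^{1,s}$ to $C_TL^1$.

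\emph{(b)} If $v\in C_TL^2$, and $w_n$ is bounded in $C_TL^2$ and tends to zero in $C_TL^1$, then $v\otimes w_n\to0$ in $C_TL^1$.
\end{lemma}

\begin{proof}
(a) Let $v_n\to v$ in $W^{1,s}$. Every subsequence has a further subsequence along which $Dv_n$ converges a.e.\ and is dominated by an $L^s$ function. By \eqref{eq:growth} and dominated convergence, $\cA(Dv_n)\to\cA(Dv)$ in $L^1$. If $v_n\to v$ in $C_TW^{1,s}$ and $t_n\to t$, apply this to $v_n(t_n)\to v(t)$ and to $v(t_n)\to v(t)$. Compactness of $[0,T]$ then gives uniform convergence.

(b) The bounded functions $v_\delta=e^{\delta\Delta}v$ converge to $v$ in $C_TL^2$, and
\[
\|v\otimes w_n\|_{C_TL^1}\leq\|v-v_\delta\|_{C_TL^2}\|w_n\|_{C_TL^2}+\|v_\delta\|_{C_TL^\infty}\|w_n\|_{C_TL^1}.
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

The next lemma is the classical regularity of the stochastic convolution.

\begin{lemma}\label{lem:Z}
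There is an adapted process $Z\in C([0,\infty);H^1)$ with $Z(0)=0$ such that, $\bP$-a.s.,
\[
\langle Z(t)-B(t),\varphi\rangle=-\int_0^t\langle2DZ,\nabla\varphi\rangle\,\dif\tau
\]
for all $t\geq0$ and all test fields $\varphi$.
\end{lemma}

\begin{proof}
We may assume $\sigma<\frac12$. Fix $\alpha\in(\frac12-\sigma,\frac12)$. By \eqref{eq:noise}, $B$ is a Wiener process in $H^{2\sigma}$, so by Kolmogorov's criterion its paths are locally $\alpha$-H\"older in that space. Extend $B$ by zero to $t<0$ and set
\[
Z(t)=\int_0^\infty\Delta e^{\tau\Delta}\big(B(t-\tau)-B(t)\big)\,\dif\tau.
\]
The norm of $\Delta e^{\tau\Delta}:H^{2\sigma}\to H^1$ is at most $C\tau^{\sigma-3/2}e^{-\tau/2}$. For $t\leq T$ the integrand is thus bounded in $H^1$ by $C(T,\omega)\tau^{\alpha+\sigma-3/2}e^{-\tau/2}$, which is integrable. Hence $Z$ is adapted, continuous in $H^1$, and zero at $t=0$. Its Fourier coefficients satisfy
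\[
\hat Z_k(t)=\hat B_k(t)-|k|^2\int_0^te^{-|k|^2(t-\tau)}\hat B_k(\tau)\,\dif\tau,
\]
so $\hat Z_k(t)=\hat B_k(t)-|k|^2\int_0^t\hat Z_k\,\dif\tau$. Since $\Delta Z=\dv(2DZ)$, this is the asserted equation.
\end{proof}

\end{document}
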